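# Band Structures of Kicked Quantum Systems in Nearly Linear Time per Spectrum

Claude

*Autonomous unpublished manuscript*

We show that the quasienergy spectra of an $N\times N$ kicked quantum system at $P$ values of a Bloch phase can be computed in $O(N^{9/4+\beta}+PN^{1+\beta})$ bit operations, for every $\beta>0$. The Lanczos-FFT method needs $O(PN^2\ln N)$ arithmetic operations. The new bound is proved in finite precision, extends to the semiclassical limit, and assumes nothing about gaps or the distribution of levels. If the coarse-grained density of states is bounded, the first term drops to $N^{11/5+\beta}$. We apply the result to the kicked Harper model.

PACS numbers: 02.60.Dc, 05.45.Mt

## I. Introduction

Kicked systems are the standard models of quantum chaos [1]. When they are periodic in phase space, their evolution operator reduces to an $N\times N$ matrix that depends on Bloch phases. This dependence distinguishes localized from extended states and determines the widths and the topology of the bands [2,3]. One therefore usually needs many spectra of the same system.

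Ketzmerick, Kruse, and Geisel [3] combined the Lanczos algorithm with the Fast Fourier Transform (FFT) and obtained one spectrum in $O(N^2\ln N)$ operations. They repeated the computation for each Bloch phase. Polynomial filtering [4] also yields eigenvectors, but still applies the matrix at least of the order of $N$ times. Rank-structured solvers [5] are nearly linear when the matrix is numerically banded, which fails for small $\hbar$. A general matrix can be diagonalized in nearly matrix multiplication time [6], whose exponent is now known to be at most $9/4$ [7].

Two lines of work share effort between parameter values.

(i) Expansion, matching, and reduced basis methods [8] follow selected or well separated eigenvalues. To our knowledge they give no comparable bound for all $N$ levels with arbitrary avoided crossings.

(ii) One can compute the characteristic polynomial as a polynomial in two variables [9]. The closest earlier result is due to Villard [10]. He obtains such a polynomial in matrix multiplication time for a class of linear families and indicates an extension to polynomial matrices. This counts exact arithmetic operations, however. For clustered levels each coefficient must be known to about $N$ bits, so that each parameter value again costs $N^2$.

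In this paper we bring the cost per spectrum down to $N^{1+\beta}$ *bit* operations. The key point is that the $N$ eigenvalue curves, however they cluster, can be followed by an algebraic curve of much lower degree $s$. This curve cuts the plane of parameter and energy into about $s^2$ cells, each described by a matrix of size about $N/s$. The reduction is then repeated.

The scheme is modeled on cuttings and polynomial partitions in geometry [11]. The curve comes from Demailly's approximation argument [12]. Within a cell we use rational filters [13] and a folded spectrum [14], and the FFT variant borrows from filter diagonalization [15].

## II. The subdivision method

Consider the Hamiltonian $T(p)+V(x)\sum_n\delta(t-n)$ with $\hbar=2\pi M/N$. In the periodic case its evolution over one period is unitarily equivalent to [3]

$$U=D_T\,F\,D_V\,F^\dagger. \tag{1}$$

Here $F$ is the discrete Fourier transform. The diagonal matrices $D_T,D_V$ have entries $e^{-iT(\hbar(j+\theta_x/2\pi))/\hbar}$ and $e^{-iV((2\pi j+\theta_p)/N)/\hbar}$.

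Let these entries depend on one parameter $\theta\in[-1,1]$, for example $\theta_x=\pi\theta$. We assume that they are analytic and bounded by a constant for $|\theta|\le2$. We also assume that $b$ bits of an entry can be computed in time polynomial in $b$ and $\ln N$.

Fix $q\ge1$, $\beta>0$, and any $\nu\in(2,3]$ not below the exponent of matrix multiplication. One may take $\nu=9/4$ [7]. Given $P\le N^q$ values of $\theta$, we want all quasienergies, with multiplicities, to within $N^{-q}$. The algorithms are randomized and fail with probability at most $N^{-q}$.

**Theorem 1.** *All $P$ spectra can be computed in $O(N^{\nu+\beta}+PN^{1+\beta})$ bit operations.*

**Theorem 2.** *Let $s\le N$ be a positive integer. Suppose that at the given values of $\theta$ no interval of length $1/s$ contains more than $(N/s)\ln N$ quasienergies. Then*

$$O\big(N^\beta\,(sN^2+N^\nu s^{2-\nu}+PN)\big)$$

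*bit operations suffice. For $\nu=9/4$ and $s\approx N^{1/5}$ this is $O(N^{11/5+\beta}+PN^{1+\beta})$.*

We work with a class of problems that is closed under the reduction. A *pencil problem* consists of Hermitian $n\times n$ matrix polynomials $A(\theta),B(\theta)$ and $P$ values $\theta\in[-1,1]\cap2^{-\ell}\mathbb Z$, called *queries*. The degrees, the bit lengths of the entries, and $\log_2n$ are at most $\ell$. At each query $B(\theta)\ge2^{-\ell}$. The task is to find the eigenvalues of $A\psi_a=\lambda_aB\psi_a$ at all queries to within $2^{-\ell}$. With $B$-orthonormal eigenvectors,

$$(A-zB)^{-1}=\sum_a\frac{\psi_a\psi_a^\dagger}{\lambda_a-z},\qquad \|(A-zB)^{-1}\|\le\frac{2^\ell}{|\operatorname{Im}z|}. \tag{2}$$

The symbol $\tilde O$ hides powers of $\ell$. An event is *likely* if it fails with probability at most $2^{-C\ell}$, where $C$ can be made as large as needed by adjusting constants. At the expense of $\beta$ we may take $\nu$ strictly above the exponent of matrix multiplication.

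**Reduction.** *For $2\le s\le n$, a pencil problem reduces to $\tilde O(s^2)$ pencil problems of size $\tilde O(n/s)$ with $\ell'=O(\ell)$. Each query occurs in $\tilde O(s)$ of them. The reduction costs $(n^\nu+Pn)(s\ell)^{O(1)}$ bit operations and is likely to succeed.*

We describe it in six steps, writing $k=n/s$. Lemmas 1–3 are proved in the appendix.

*Step 1: Separating the levels.* Rescale $A$ so that the eigenvalues lie in $[-\frac12,\frac12]$, enlarging $\ell$ by a constant factor. Add to $A$ a diagonal matrix with independent entries uniform in $[0,2^{-3\ell}]$. This moves the eigenvalues by at most $2^{-2\ell}$.

By Minami's estimate [16], any Hermitian matrix so perturbed has two eigenvalues in a given interval $J$ with probability at most $(2^{3\ell}n|J|)^2$. If two of the $\lambda_a$ are closer than $\gamma$, then for some $E\in\gamma\mathbb Z\cap[-1,1]$ the matrix $A-EB$ has two eigenvalues of modulus at most $2\gamma\|B\|$. Summing over $E$ and the queries bounds the probability by $2^{O(\ell)}\gamma$. It is thus likely that all spacings exceed a suitable power of two $\gamma=2^{-O(\ell)}\le2^{-\ell}$.

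*Step 2: A guide curve.* Call a dyadic interval $J\subset[-1,1]$ with $\gamma\le|J|\le1$ *heavy* at a query if it contains more than $\kappa$ eigenvalues. Here $\kappa$ is a large constant times $k\ell$. A polynomial $g(z,\theta)$ *guides* the query if, for every heavy $J$, $g(\cdot,\theta)$ has a zero within $6|J|$ of the midpoint of $J$.

**Lemma 1.** *At cost $n^\nu(s\ell)^{O(1)}$ one can draw a polynomial $g$ of degree $O(s\ell)$, divisible by $z$, which guides at least half of the queries in expectation.*

Fix a query. For $E\in[-1,1]$ let $\rho\le1$ be the distance from $E$ to the nearest zero of $g(\cdot,\theta)$. Let $\delta$ be the largest power of two not exceeding $\max(\gamma,\rho/40)$, and let $x$ be the multiple of $\delta/4$ nearest to $E$. The resulting pairs $(x,\delta)$ are the *windows* of the query.

Every eigenvalue lies within $\delta/8$ of the center of some window. Every center lies within $81\delta$ of a zero $z$ with $|z|\le5/2$, so there are $\tilde O(s)$ windows. For a guided query,

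$$[x-24\delta,\,x+24\delta]\ \text{ contains at most } 51\kappa \text{ eigenvalues.} \tag{3}$$

Indeed, this interval meets at most 50 dyadic intervals of length $\delta$. If $\delta=\gamma$, none is heavy by Step 1. If $\delta>\gamma$, a heavy one would give $\rho\le31\delta$, whereas $\rho\ge40\delta$.

*Step 3: Cells.* Halve the parameter range repeatedly, down to *minimal* intervals of length $2^{-\ell-1}$, which contain at most one query. For an interval $I$ with midpoint $\theta_I$, put $t=(\theta-\theta_I)/|I|$ and let $D_r(I)$ be the complex disc $|t|<r$. A *track* is a pair $(I,\tilde c)$, where $\tilde c(\theta)$ is a polynomial of degree $O(\ell)$ bounded by a constant on $D_2(I)$.

**Lemma 2.** *Let $C$ be any constant. At cost $P(s\ell)^{O(1)}$ one can list $(s\ell)^{O(1)}$ tracks. Among them are $\tilde O(s^2)$ tracks, called essential, with the following properties.*

*(a) If $\theta$ is a query, $g(z,\theta)=0$, and $|z|\le5/2$, then some essential track has $\theta\in I$ and $|\tilde c(\theta)-z|\le2^{-C\ell}$.*

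*(b) Unless $I$ is minimal, an essential track agrees to within $2^{-C\ell}$, for $|t|\le2$, with an analytic solution $c$ of $g(c(\theta),\theta)=0$. Different essential tracks over the same $I$ belong to different solutions.*

The algorithm does not need to know which tracks are essential.

Let $m$ be an even integer, a large constant times $\ell$. For each track, each power of two $\delta\in[\gamma,1]$, and each $\xi\in\frac1{20m}\mathbb Z[i]$ with $|\xi|\le82$, define a center and $2m$ shifts by

$$z_0(\theta)=\tilde c(\theta)+\delta\xi,\qquad z(\theta)=z_0(\theta)+\delta'\zeta,\qquad \delta'\in\{\delta,8\delta\},\quad\zeta^m=-1 .$$

**Lemma 3.** *For each shift one can compute, at cost $\tilde O(n^\nu)$, an expansion with $\tilde O(n)$ terms,*

$$R(\theta)=\sum_i\frac{v_iw_i^\dagger}{1-\mu_it}, \tag{4}$$

*such that the following is likely.*

*(a) At queries in $I$ with $|\operatorname{Im}z(\theta)|\ge\gamma/m$, one has $\|R-(A-zB)^{-1}\|\le2^{-m}$. There $\|v_i\|$, $\|w_i\|$, and $|1-\mu_it|^{-1}$ are at most $2^{O(\ell)}$.*

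*(b) The number of terms with a pole in $D_2(I)$, summed over all shifts of all essential tracks with nonminimal $I$, is $\tilde O(sn)$.*

For each center, pool the poles of its $2m$ shifts. Halve $I$ until each part $I'$ either is minimal or has at most $k$ of these poles in $D_2(I')$. The triples $(I',z_0,\delta)$ are the *cells*.

The discs of one generation overlap at most four times. Thus $Z$ poles in $D_2(I)$ produce $1+O(\ell Z/k)$ cells. By Lemma 3(b), the essential tracks produce $\tilde O(s^2+sn/k)=\tilde O(s^2)$ cells in total.

A cell *serves* a window $(x,\delta)$ of a query $\theta$ if it has the same $\delta$ and

$$\theta\in I',\qquad |z_0(\theta)-x|\le\delta/(10m). \tag{5}$$

By Lemma 2(a), the cells of the essential tracks serve every window of every query. Greedy set cover loses only a factor $O(\ell)$. It therefore selects $\tilde O(s^2)$ cells with the same property, at cost $P(s\ell)^{O(1)}$. Assign each window to one of them.

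*Step 4: Testing the windows.* Put $f_\delta(\lambda)=[1+((\lambda-z_0)/\delta)^m]^{-1}$. Partial fractions and Eq. (2) give

$$\Phi_\delta:=\sum_af_\delta(\lambda_a)\psi_a\psi_a^\dagger=-\frac\delta m\sum_{\zeta^m=-1}\zeta\,\big(A-(z_0+\delta\zeta)B\big)^{-1}. \tag{6}$$

Under Eq. (5) all shifts have $|\operatorname{Im}z|\ge\delta/m$, so Lemma 3(a) applies. For real $\lambda$ with $|\lambda-x|\ge\delta/2$, the argument of $(\lambda-z_0)^m$ has modulus at most $1/4$. Hence $0\le\operatorname{Re}f_\delta\le1.01$ on the real axis, and

$$|f_\delta-1|\le0.01\ \text{ for }|\lambda-x|\le\delta/2,\qquad |f_\delta|\le2^{-m}\ \text{ for }|\lambda-x|\ge3\delta. \tag{7}$$

The same holds with $8\delta$ in place of $\delta$.

Accept a query if $\operatorname{Re}\operatorname{tr}(B\Phi_{8\delta})$, computed to within 1, is at most $60\kappa$ for all its windows. Once the polynomials $w_i^\dagger B(\theta)v_i$ have been formed, Eq. (4) makes this an $\tilde O(n)$ test per window.

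By Eqs. (3) and (7), every guided query is accepted. At every accepted query, each window has at most $62\kappa$ eigenvalues within $4\delta$ of $x$. Repeat Steps 2–4 on the rejected queries. After $O(\ell)$ rounds it is likely that none remain.

*Step 5: The reduced pencils.* Draw a complex Gaussian matrix $G$ with $n$ rows and $\lceil62\kappa\rceil$ columns. For a window of an accepted query, let the columns of $\Psi$ be the eigenvectors with $|\lambda_a-x|\le4\delta$. By Eq. (13) below, it is likely that $\Psi^\dagger G$ has a right inverse of norm $2^{O(\ell)}$.

For $|\lambda_a-x|\le\delta/2$, use it to solve $\Psi^\dagger G\alpha=e_a/f_\delta(\lambda_a)$, where $e_a$ is a coordinate vector. Equation (7) gives

$$\|\Phi_\delta G\alpha-\psi_a\|\le2^{C\ell-m}, \tag{8}$$

with $C$ independent of $m$.

Now insert Eq. (4) into $\Phi_\delta G$. Terms with poles outside $D_2(I')$ are geometric series of ratio at most $1/4$ on $I'$. Their sum can be replaced by a matrix polynomial of degree $O(\ell)$, with error $2^{-m}$. Each of the at most $k$ remaining terms has its range along a *constant* vector $v_i$.

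Append these vectors as columns to the polynomial, and call the result $X(\theta)$. For minimal $I'$, take the constant matrix $X=\Phi_\delta G$ instead. In both cases $X$ has $O(k\ell)$ columns. Each $\psi_a$ in Eq. (8) is a combination of them with coefficients $2^{O(\ell)}$, up to an error of the form (8).

For each of the two choices $z_*=z_0+i\delta$ and $z_*=z_0+i\delta+\gamma/16$, define Hermitian forms in $(\alpha,\alpha')$ by

$$\begin{aligned}A'&=\|X\alpha\|_B^2,\\ B'&=\|X\alpha'\|_B^2+\Lambda\|(A-z_*B)X\alpha-BX\alpha'\|^2+\eta\,(\|\alpha\|^2+\|\alpha'\|^2).\end{aligned} \tag{9}$$

Here $\|\psi\|_B^2=\psi^\dagger B\psi$, $\varepsilon=10^{-6}\gamma^2$, $\Lambda=2^\ell/\varepsilon$, and $\eta=2^{-O(\ell)}$. Both forms are polynomial in real $\theta$, and $B'\ge\eta$. After rescaling $I'$ to $[-1,1]$ and rounding, they form a pencil problem of size $O(k\ell)$. Its queries are the accepted ones with a window assigned to the cell. Building it costs $\tilde O(n^\nu)$.

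*Step 6: Reading off the eigenvalues.* Let $\chi_1\ge\chi_2\ge\dots$ be the eigenvalues of the pencil (9). Let $r_1\le r_2\le\dots$ be the numbers $|\lambda_a-z_*|^2$. Since $B\ge2^{-\ell}$, the Cauchy–Schwarz inequality gives

$$\|(B^{-1}A-z_*)X\alpha\|_B^2\le(1+\varepsilon)B'.$$

By the min-max principle, $1/\chi_j\ge r_j/(1+\varepsilon)$ whenever $\chi_j>0$. This excludes spurious levels.

Conversely, suppose that the first $j$ of the numbers $r_1,r_2,\dots$ come from eigenvalues within $\delta/3$ of $\operatorname{Re}z_*$. Let $\psi$ lie in the span of their eigenvectors, with $\|\psi\|_B=1$. Step 5 provides $\alpha,\alpha'$, linear in $\psi$, such that $X\alpha$ and $X\alpha'$ approximate $\psi$ and $(B^{-1}A-z_*)\psi$ with errors of the form (8). Choosing first $m/\ell$ large and then $\eta$ small makes $B'/A'\le r_j+\varepsilon$ on this $j$-dimensional space. Hence $1/\chi_j\le r_j+\varepsilon$.

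For $\chi_j>0$, define $d_j\ge0$ by $d_j^2=\max(0,1/\chi_j-(\operatorname{Im}z_*)^2)$, and keep the values $d_j\le\delta/4$. By the two inequalities, each is a true distance $|\lambda_a-\operatorname{Re}z_*|$ to within $\gamma/100$. Every eigenvalue within $\delta/8$ of $x$ is represented.

For both choices of $z_*$, list the numbers $\operatorname{Re}z_*\pm d_j$. Each list consists of eigenvalues and their mirror images. Mirror images from different lists differ, before errors, by $|\gamma/8+\lambda_a-\lambda_b|\ge\gamma/8$. Retain the entries of the first list that lie within $\gamma/50$ of the second. They are within $3\gamma/100$ of true eigenvalues, and no eigenvalue within $\delta/8$ of $x$ is lost.

Collect these entries over all windows and identify those closer than $\gamma/2$. This gives the spectrum and completes the reduction.

*Proof of Theorem 1.* Consider a pencil problem with $n=\tilde O(N)$ and $\ell$ of order $\ln N$. Apply the reduction recursively with $s=\lceil N^{\beta'}\rceil$, for a small constant $\beta'$. When the size is at most $s$, diagonalize at each query directly. The depth is bounded, so $\ell$ remains $O(\ln N)$.

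At depth $j$ there are $\tilde O(s^{2j})$ problems of size $\tilde O(n/s^j)$, with $\tilde O(Ps^j)$ queries in total. Since $\nu>2$, each depth costs $s^{O(1)}\tilde O(n^\nu+Pn)$. For small $\beta'$ the whole problem therefore costs

$$O\big(N^\beta(n^\nu+Pn)\big). \tag{10}$$

Now multiply $U$ by a random global phase. It is likely that at all queries its eigenvalues $e^{i\omega}$ stay at distance $N^{-O(1)}$ from $-1$. Then

$$A=\frac{U-U^\dagger}{2i},\qquad B=1+\frac{U+U^\dagger}{2}$$

satisfy $B\ge N^{-O(1)}$ there, and the pencil has eigenvalues $\tan(\omega/2)$. Chebyshev interpolation at $O(\ln N)$ nodes approximates $A$ and $B$ to any fixed inverse power of $N$, at cost $\tilde O(N^2)$. Round the coefficients and the queries to $O(\ln N)$ bits and apply Eq. (10). ∎

When the levels are spread out, the FFT performs the first reduction without any dense $N\times N$ matrix.

*Proof of Theorem 2.* After a random global phase, it is likely that at all queries every sum $\omega_a+\omega_b$, including $a=b$, has distance at least $\gamma=N^{-O(1)}$ from $(\pi/s)\mathbb Z$.

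Let $G$ be a sparse subspace embedding [17]. This is a random matrix with $N$ rows of unit norm, $\tilde O(1)$ nonzero entries per row, and $\tilde O(h)$ columns. On any given $h$-dimensional subspace it is likely that $\|G^\dagger\psi\|\ge\|\psi\|/2$. Take $h=\lceil26(N/s)\ln N\rceil$.

For $\phi_j=\pi j/s$ with $0\le j<2s$, and $m=O(\ln N)$, put

$$X=f(e^{-i\phi_j}U)\,G,\qquad f(z)=\Big(\frac1s\sum_{t=0}^{s-1}z^t\Big)^m .$$

The filter has modulus at least $(2/\pi)^m$ for $|\omega-\phi_j|\le\pi/s$ and at most $4^{-m}$ for $|\omega-\phi_j|\ge4\pi/s$. At most $h$ levels lie within $4\pi/s$ of $\phi_j$. As in Eq. (8), the columns of $X$ reproduce each eigenvector within $\pi/s$ of $\phi_j$. The error is at most $2\sqrt N(\pi/8)^m$, and the coefficient vector has norm at most $2(\pi/2)^m$.

For $\phi=\phi_j$ and $\phi=\phi_j+\gamma/4$, take

$$A'=X^\dagger X,\qquad B'=X^\dagger(U-2e^{i\phi})^\dagger(U-2e^{i\phi})X+\eta . \tag{11}$$

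The min-max argument of Step 6 applies with the $r_j$ given by $5-4\cos(\omega_a-\phi)$. It yields the ordered distances $|\omega_a-\phi|\le3\pi/(4s)$, with multiplicities, to any fixed inverse power of $N$.

By the choice of $\gamma$, moving $\phi$ by $\gamma/4$ preserves the order of the distances. The change of each distance therefore gives the sign of $\omega_a-\phi_j$. Retaining $|\omega_a-\phi_j|<\pi/(2s)$ lists each level exactly once.

It remains to construct the pencils (11). They are linear combinations of the matrices $G^\dagger U^tG$ with $|t|\le ms$, and the coefficients depend on $j$ only through $e^{-it\phi_j}$. At one value of $\theta$, these matrices require $\tilde O(N)$ applications of Eq. (1) and of $G^\dagger$. An FFT in $t$ then gives all $j$. The cost is $\tilde O(N^2)$, and rounding errors only add up because $U$ is unitary.

Split the parameter range into $8s$ equal intervals $I$. Since $\|U(\theta)^{\pm1}\|\le1+O(|\operatorname{Im}\theta|)$, the pencils continue analytically to $D_2(I)$ with norm $N^{O(1)}$. Thus $O(\ln N)$ interpolation nodes per interval suffice, for a total cost of $\tilde O(sN^2)$. We obtain $O(s^2)$ pencil problems of size $\tilde O(N/s)$, with $O(sP)$ queries in total. Equation (10) completes the proof. ∎

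## III. The band structure of the kicked Harper model

We now take $T(p)=L\cos p$ and $V(x)=K\cos x$. For complex Bloch phases the entries of $D_T$ and $D_V$ are bounded by

$$\exp\Big(\frac{|L|}{\hbar}\sinh\frac{\hbar|\operatorname{Im}\theta_x|}{2\pi}\Big)\quad\text{and}\quad\exp\Big(\frac{|K|}{\hbar}\sinh\frac{|\operatorname{Im}\theta_p|}{N}\Big). \tag{12}$$

Since $N\hbar\ge2\pi$, both bounds are uniform for bounded $K$, $L$, and $\hbar$. Theorem 1 thus applies to either Bloch phase, all the way down to $\hbar=2\pi/N$. It also applies to a sweep of $K$ or $L$ over an interval of length $O(\hbar)$. It makes no difference whether the spectrum is fractal, degenerate, or evenly spread.

The quasienergies have bounded slopes in the Bloch phase. A grid of $P\approx N$ phases therefore resolves every band on the scale of the mean level spacing. Omitting factors $N^\beta$, the costs for such a grid are:

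| Method | Total | Per spectrum |
|---|---|---|
| Dense diagonalization [6,7] | $N^{13/4}$ | $N^{9/4}$ |
| Lanczos-FFT [3] | $N^{3}$ | $N^{2}$ |
| Theorem 1 | $N^{9/4}$ | $N^{5/4}$ |
| Theorem 2, $s\approx N^{1/5}$ | $N^{11/5}$ | $N^{6/5}$ |
| Theorem 2, $s\approx N^{1/2}$, ordinary matrix products | $N^{5/2}$ | $N^{3/2}$ |

The gain matters for small $\hbar$. At fixed $\hbar$ the matrix is numerically banded, and the solvers of Ref. [5] are the natural choice.

The hypothesis of Theorem 2 concerns only short times. Summing the Fejér kernel over the spectrum shows that an interval of length $1/s$ contains at most

$$\frac{1.1}{s}\Big(N+2\sum_{t=1}^{s-1}|\operatorname{tr}U^t|\Big)$$

levels. For the exponent $11/5$ it is thus enough that $|\operatorname{tr}U^t|\le N^{4/5}$ for $1\le t\le N^{1/5}$. We have not proved this bound for the kicked Harper model, so for that model only Theorem 1 is unconditional.

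The hypothesis does hold with high probability if the phases of $D_T$ are independent and uniform, for any kick and any $s\le\sqrt N$. The mean density is then uniform by rotation invariance. Changing one phase changes the number of levels in an interval by at most one, by interlacing. The bounded differences inequality limits the fluctuations to $O(\sqrt{N\ln N})$, simultaneously for all queries and a grid of intervals.

## IV. Concluding remarks

We have shown that many spectra of a kicked system can be computed at nearly linear cost each, after an initial cost close to that of one dense diagonalization. The method improves on Lanczos-FFT once $P$ exceeds $N^{1/4}$ by a power of $N$. For $P\ge N^{5/4}$ it is optimal up to the factor $N^\beta$, since the output consists of $PN$ numbers. Theorem 1 uses Eq. (1) only to form the matrix, so it extends to other bounded analytic families of unitary or Hermitian matrices.

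The cost of a single spectrum is not improved, and whether it can be subquadratic at $\hbar=2\pi/N$ remains open. Our bounds are asymptotic, their constants are large, and the method has not been implemented. The FFT reduction of Theorem 2 needs no fast matrix multiplication and is the part best suited to a numerical test.

## V. Appendix

*Tools and precision.* For an $n\times n$ matrix $W$ with $\|W\|\le1$, the algorithm of Ref. [6] finds $\mathcal V$ and a diagonal $\mathcal D$ with

$$\|W-\mathcal V\mathcal D\mathcal V^{-1}\|\le\epsilon,\qquad \|\mathcal V\|\|\mathcal V^{-1}\|\le32n^{5/2}/\epsilon .$$

It takes $n^\nu\,\mathrm{polylog}(n/\epsilon)$ bit operations and succeeds with probability at least $1-14/n$. Padding small matrices, checking, and repeating makes success likely. Matrices of condition number $2^{O(\ell)}$ are inverted at cost $\tilde O(n^\nu)$ by Newton's iteration. A pencil can thus be diagonalized at one query at cost $\tilde O(n^\nu)$.

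If $\Gamma$ has independent standard complex Gaussian entries and $Y_0$ is fixed, the smallest singular value satisfies

$$\operatorname{Prob}\big[\sigma_{\min}(Y_0+\tau\Gamma)\le y\big]\le(ny/\tau)^2. \tag{13}$$

Indeed, some row must then lie within $\sqrt n\,y$ of the span of the others.

Large matrices are handled with $\ell^{O(1)}$ bits, and $g$ with $(s\ell)^{O(1)}$ bits. Random numbers are rounded accordingly. Heavy intervals and windows are defined using fixed approximations to the eigenvalues and zeros, accurate to $\gamma/100$. The constants in Sec. II leave room for this error.

The parameters are fixed in the following order: $\gamma$; the degree of $g$ and $\kappa$; $\Lambda$; $m$; the constant in Lemma 2; the backward error in Lemma 3; and $\eta$.

*Proof of Lemma 1.* The function

$$u(z,\theta)=\frac1k\ln|\det(A(\theta)-zB(\theta))|$$

is plurisubharmonic. On the bidisc $\Omega$ of radius 32 it is at most $O(s\ell)$.

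For an interval $J$ that is heavy at $\theta$, let $z_J$ be its midpoint plus $i|J|$, and call $(z_J,\theta)$ a test point. A query has $O(s\ell)$ test points. By Eq. (2), $u\ge-O(s\ell)$ at a test point, and $u$ increases by at most 1 within a distance $2^{-O(\ell)}$ of it.

On polynomials $h$ of degree at most $d=C_2s\ell$ in each variable, define

$$Q_\theta(h)=\sum_{J\text{ heavy}}|h(z_J,\theta)|^2e^{-2u(z_J,\theta)},\qquad Q(h)=2^{-C_1s\ell}\|h\|^2+\sum_iQ_{\theta_i}(h).$$

Here $\|h\|$ is the Euclidean norm of the coefficients, and the $\theta_i$ are $8(d+1)^2$ queries drawn independently and uniformly. Direct diagonalization at the $\theta_i$ gives $Q$. The weights are needed only to within a factor of two.

Draw $g$ with density proportional to $e^{-Q(g)}$. At any point $y\in\mathbb C^2$, $g(y)$ is complex Gaussian with standard deviation

$$\sigma(y)=\max\{|h(y)|:Q(h)\le1\}.$$

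We first bound $\sigma$ from above, using the sampling argument of Ref. [18]. Let $\theta$ be one more random query. By exchangeability, the mean of $\operatorname{tr}[Q_\theta(Q+Q_\theta)^{-1}]$ is at most $1/8$. With probability at least $3/4$ this trace is at most $1/2$, which implies $Q_\theta\le Q$. For such a query, $\sigma\le e^u$ at all its test points.

For the lower bound we follow Demailly [12] and use the Ohsawa–Takegoshi theorem [19]. For each $y\in\Omega$ with $u(y)>-\infty$, it provides a holomorphic function $h$ on $\Omega$ with

$$h(y)=e^{u(y)},\qquad\int_\Omega|h|^2e^{-2u}\le C_\Omega,$$

where $C_\Omega$ depends only on $\Omega$. The mean value inequality gives $|h|\le2^{O(\ell)}e^u$ at test points and $|h|\le2^{O(s\ell)}$ on the bidisc of radius 16.

Truncate the Taylor series of $h$ at degree $d$ in each variable. On the bidisc of radius 8 the error is at most $\epsilon_d=2^{O(s\ell)-d}$. For large $C_1$ and $C_2$ the truncation has $Q\le2^{O(\ell)}$. On that bidisc we obtain $\sigma\ge2^{-O(\ell)}(e^u-\epsilon_d)$. The constant polynomial gives $\sigma\ge2^{-O(s\ell)}\ge2\epsilon_d$ for large $C_2$. Together these show

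$$\sigma\ge2^{-O(\ell)}e^u\quad\text{on the bidisc of radius 8.}$$

Now let $Q_\theta\le Q$, let $J$ be heavy, and write $\langle\cdot\rangle$ for the mean over the circle $|z-z_J|=4|J|$. The expectations of $|g/\sigma|^{\pm1}$ are bounded. By Markov's inequality it is likely that $|g/\sigma|\le2^{O(\ell)}$ at $z_J$ and $\langle|\sigma/g|\rangle\le2^{O(\ell)}$. Concavity of the logarithm then gives

$$\langle\ln|g|\rangle-\ln|g(z_J,\theta)|\ \ge\ \langle u\rangle-u(z_J,\theta)-O(\ell)\ \ge\ \frac\kappa k-O(\ell)>0 .$$

The second inequality is Jensen's formula, since more than $\kappa$ eigenvalues lie within $1.2|J|$ of $z_J$. The same formula shows that $g(\cdot,\theta)$ vanishes inside the circle, hence within $5|J|$ of the midpoint of $J$.

Rounding $g$ to $(s\ell)^{O(1)}$ bits moves these zeros by less than $\gamma/100$. Finally, multiply $g$ by $z$. ∎

*Proof of Lemma 2.* The polynomial

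$$\Delta(\theta)=\operatorname{Res}_z(g,\partial_zg)\;g(3,\theta)\,g(-3,\theta)$$

has degree $O(d^2)$. At any fixed $\theta$ it is a nonzero polynomial in the random coefficients. With sufficiently fine rounding, it is therefore likely to vanish at no query and no midpoint $\theta_I$. Let $b(I)$ count its zeros in $D_8(I)$, with multiplicity.

A *sheet* over $I$ is an analytic solution of $g(c(\theta),\theta)=0$ on $D_8(I)$ that omits the values $\pm3$. All but $2b(I)$ branches of the curve over $D_8(I)$ are sheets. To see this, consider the connected components of the normalized curve over the disc. A component with $j\ge2$ branches has total ramification at least $j-1\ge j/2$ by the Riemann–Hurwitz formula, and the discriminant counts this ramification. A single-valued branch that takes the value $\infty$ or $\pm3$ contributes a zero of the leading coefficient or of $g(\pm3,\cdot)$. The product of all these polynomials is $\pm\Delta$.

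Given $(z,\theta)$ as in (a), choose the largest nonminimal $I\ni\theta$ that carries a sheet through this point. By Schottky's theorem, the sheet is bounded by an absolute constant on $D_4(I)$. Its Taylor polynomial of degree $O(\ell)$ thus has the accuracy required in (b), and we declare it essential. If there is no such $I$, declare the constant $z$, suitably rounded, essential on the minimal interval containing $\theta$.

An essential track over $I$ does not come from a sheet over the parent interval $\hat I$. Since $D_8(I)\subset D_8(\hat I)$, there are at most $2b(\hat I)$ such tracks. Over $[-1,1]$ there are at most $d+1$. Each zero of $\Delta$ lies in boundedly many discs per generation, so the total is $O(\ell d^2)=\tilde O(s^2)$.

To produce the list, approximate the zeros of $\Delta$. Take $[-1,1]$ and every $I$ for which $D_9(\hat I)$ contains an approximate zero. For nonminimal $I$, compute the Taylor polynomials $\sum c_jt^j$ of all branches at $\theta_I$. Keep those for which $\sum|c_j|2^j$ is below a constant large enough to admit the sheets just described. For minimal $I$, list the zeros with $|z|\le3$ at its query. Root finding and Taylor expansion at simple roots take time polynomial in the degree and bit length of $g$. The list contains all essential tracks. ∎

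*Proof of Lemma 3.* Draw one Gaussian matrix $\Gamma$ for all tracks and shifts. Put $\tau=2^{-2m}$ and

$$Y(t)=A(\theta)-z(\theta)B(\theta)+\tau\Gamma .$$

It is likely that $\|\Gamma\|\le2^{O(\ell)}$. At the queries in (a), Eq. (2) then gives $\|Y^{-1}-(A-zB)^{-1}\|\le2^{-m-1}$, provided $m/\ell$ is large.

Choose $2^{O(\ell)}/y$ points on the circle $|t|=2$ so that $Y$ varies by at most $y/2$ between neighbors. By Eq. (13), the probability that $\sigma_{\min}(Y)\le y$ at one of them, or at $t=0$, is at most $2^{O(\ell)}y$. It is thus likely that $\|Y^{-1}\|\le2^{O(\ell)}$ on the whole circle and at $t=0$. The constant in this exponent does not depend on the constant in Lemma 2.

Let $W$ be the block companion matrix of $Y(0)^{-1}Y(t)$, of size $\tilde O(n)$. Then $\det(1-tW)=\det Y(t)/\det Y(0)$, and the first diagonal block of $(1-tW)^{-1}$ is $Y(t)^{-1}Y(0)$. Back substitution gives

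$$\|(1-tW)^{-1}\|\le2^{O(\ell)}\big(1+\|Y(t)^{-1}\|\big),\qquad|t|\le2 .$$

Diagonalize $W$ with a sufficiently small backward error $2^{-O(\ell)}$. The computed eigenvalues $\mu_i$ and eigenvectors give Eq. (4), with the stated error and the bounds on $v_i,w_i$. Each $(1-\mu_it)^{-1}$ is an eigenvalue of the perturbed inverse and is bounded by its norm. This proves (a).

For an essential track with nonminimal $I$, remove the backward error and then replace $\tilde c$ by the exact solution $c$. The matrices remain invertible on $|t|=2$ during both linear deformations. By the argument principle, the number of computed poles in $D_2(I)$ equals the number of zeros there of

$$\det\big(A(\theta)-(c(\theta)+\delta\xi+\delta'\zeta)B(\theta)+\tau\Gamma\big).$$

These zeros are isolated intersections of the curve $g=0$ with the curve

$$\det\big(A(\theta)-(z+\delta\xi+\delta'\zeta)B(\theta)+\tau\Gamma\big)=0 .$$

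The second curve has degree $O(n\ell)$ and depends on the offset $\delta\xi+\delta'\zeta$, but not on the track. By Bézout's theorem there are $O(dn\ell)$ isolated intersections, counted with multiplicity.

Essential tracks over one interval lie on different branches, and the discs of one generation overlap at most four times. There are $O(\ell)$ generations and $\tilde O(1)$ offsets. The total is $\tilde O(sn)$, which proves (b). ∎
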